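\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}
\def\ha{\mathcal{A}}
\def\hb{\mathcal{B}}
\def\hc{\mathcal{C}}
\def\hd{\mathcal{D}}
\def\hf{\mathcal{F}}
\def\hg{\mathcal{G}}
\def\hh{\mathcal{H}}
\def\hj{\mathcal{J}}
\def\hk{\mathcal{K}}
\def\hl{\mathcal{L}}
\def\hu{\mathcal{U}}
\def\E{\mathbb{E}}
\def\Bin{\mathrm{Bin}}

\begin{document}
\title{\bf\Large The maximum double-diversity of intersecting $k$-graphs\\ on at least $16k$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
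The double-diversity $\gamma_2(\hf)$ of a family $\hf\subset\binom{[n]}{k}$ is the least number of members that avoid a pair of points. Frankl and Wang showed that for $n\geq 13k^2$ the Fano $k$-graph has the largest double-diversity among intersecting families, and asked for the same result for $n\geq ck$ with a small constant $c$. The best value so far was $c=500$, due to Zhang. We prove the result for $n\geq\min\{16k,\,13k+20\sqrt{k}\}$ and determine all extremal families. We also show that no $c\leq 3.07$ works.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$ and let $\binom{[n]}{k}$ be the family of its $k$-element subsets. A family $\hf\subset\binom{[n]}{k}$ is {\it intersecting} if no two of its members are disjoint. For $S\subset[n]$ let $\hf(\overline{S})$ consist of the members of $\hf$ that avoid $S$, and set
\[
\gamma_\ell(\hf)=\min\left\{|\hf(\overline{S})|\colon S\subset [n],\ |S|=\ell\right\}.
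\]
One calls $\gamma_1(\hf)$ the {\it diversity} and $\gamma_2(\hf)$ the {\it double-diversity} of $\hf$.

Let $\hf$ be intersecting. The Erd\H{o}s--Ko--Rado Theorem \cite{EKR} states that $\gamma_0(\hf)\leq\binom{n-1}{k-1}$ for $n\geq 2k$. The bound $\gamma_1(\hf)\leq\binom{n-3}{k-2}$ was proved by Lemons and Palmer \cite{LP} for $n\geq 6k^3$. Its range was extended in several steps (cf. \cite{Ku}, \cite{FW2}), most recently to $n\geq\max\{4k,6000\}$ by Zhang \cite{Z}. Here the factor $4$ cannot be lowered below $2+\sqrt3$ (\cite{H}, \cite{Ku}).

For double-diversity the relevant construction is the following. We abbreviate $\{1,2,3\}$ to $123$, and similarly for other small sets.

\begin{example}
Let $\hl=\{123,145,167,246,257,356,347\}$ be the Fano plane. Define the {\it Fano $k$-graph} $\hf_\hl$ and a subfamily of it by
\[
\hf_\hl=\left\{F\in\binom{[n]}{k}\colon L\subset F\text{ for some }L\in\hl\right\},\qquad
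\hf_\hl^-=\left\{F\in\hf_\hl\colon |F\cap[7]|\leq5\right\}.
\]
In both families the number of members avoiding a given pair in $[7]$ is
\begin{align}\label{Gamma}
\Gamma(n,k):=2\binom{n-5}{k-3}-\binom{n-7}{k-5}=\binom{n-5}{k-3}+\binom{n-6}{k-3}+\binom{n-7}{k-4}.
\end{align}
\end{example}

Frankl and Wang \cite{FW} proved that $\gamma_2(\hf)\leq\Gamma(n,k)$ for $n\geq 13k^2$. They posed the challenge of proving this for $n\geq ck$ with a small absolute constant $c$. A linear range was obtained recently.

\begin{thm}[Zhang \cite{Z}]
If $\hf\subset\binom{[n]}{k}$ is intersecting, $k\geq3$ and $n\geq500k$, then $\gamma_2(\hf)\leq\Gamma(n,k)$.
\end{thm}

The case $k=3$ is settled for all $n\geq 7$ by \cite[Lemma 3.2]{FW}, and there a second extremal family exists. Our main result is as follows.

\begin{thm}\label{main}
Let $k\geq4$ and $n\geq\min\{16k,\ 13k+20\sqrt k\}$. Then every intersecting family $\hf\subset\binom{[n]}{k}$ satisfies
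\begin{align}\label{main-ineq}
\gamma_2(\hf)\leq 2\binom{n-5}{k-3}-\binom{n-7}{k-5}.
\end{align}
Equality holds if and only if $\hf_\hl^-\subset\hf\subset\hf_\hl$ up to isomorphism.
\end{thm}

We do not determine the best possible constant, but we show that it exceeds $3$. Let $x_0$ be the positive root of $x^3+4x^2+2x=2$, and set $c_0=1+1/x_0=3.078\ldots$.

\begin{thm}\label{lower}
Fix $2<c<c_0$ and let $n=\lfloor ck\rfloor$. For all large $k$ there is an intersecting family $\hf\subset\binom{[n]}{k}$ with $\gamma_2(\hf)>\Gamma(n,k)$.
\end{thm}

As in \cite{FW} and \cite{Z}, we find triples that (almost) cover $\hf$, show that they contain the Fano plane or a six-point configuration, and finish by an exact count. The gain comes from the way the triples are found. If no triple almost covers $\hf$, then only a limited share of the Fourier weight lies on level three (Lemma \ref{level}). Together with a second moment inequality (Lemma \ref{gram}) this contradicts the spectral form of the intersection property. That spectral form is taken from Friedgut \cite{Fr}. The argument in Lemma \ref{level} that compares two biases is known from the study of sharp thresholds \cite{KLLM}; we apply it to derivatives. Spectral estimates for the growth of an up-set, in the spirit of Lemma \ref{growth}, are used for $\gamma_1$ in \cite{Z}.

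\section{Preliminaries}

Throughout the paper
\[
p=\tfrac1{13},\qquad q=\tfrac{12}{13},\qquad r=\tfrac pq=\tfrac1{12},\qquad \bar s=1-s,\qquad \theta(s)=1-\bar s^4(1+s\bar s).
\]
For a family $\hg$ on a given ground set, $\mu_s(\hg)$ is the probability that $X\in\hg$, where $X$ contains each point independently with probability $s$. We write $\mu=\mu_p$. Two families are {\it cross-intersecting} if each member of one meets each member of the other. Considering $X$ and its complement, we see that
\begin{align}\label{cross}
\mu_s(\hh)+\mu_{\bar s}(\hg)\leq1\quad\text{for cross-intersecting }\hg,\hh.
\end{align}

For $A\subset V$ define $\hg(A,V)=\{X\setminus V\colon X\in\hg,\ X\cap V=A\}$, regarded as a family on the points outside $V$. Set $\hg(V)=\hg(V,V)$ and $\hg(\overline V)=\hg(\emptyset,V)$. Two facts will be used without comment. If $\hg$ is intersecting and $A\cap A'=\emptyset$, then $\hg(A,V)$ and $\hg(A',V)$ are cross-intersecting. If $\hg$ is an {\it up-set}, that is, closed under taking supersets, then $\mu_s(\hg(\overline z))\leq\mu_s(\hg)\leq\mu_s(\hg(z))$ for every point $z$.

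Let $x_i$ be the indicator of $i\in X$. A {\it lex family} is an up-set defined by a formula $x_1*(x_2*(\cdots*x_m))$, where each $*$ is $\wedge$ or $\vee$. Its members of any given size form an initial segment of the lexicographic order. We need five such families.
\[
\begin{array}{lll}
\hk_1\colon& x_1\wedge x_2\wedge(x_3\vee x_4\vee(x_5\wedge x_6)),&\mu_s(\hk_1)=s^3(1+\bar s+s\bar s^2),\\
\hk_2\colon& x_1\wedge x_2\wedge x_3\wedge(x_4\vee(x_5\wedge x_6)),&\mu_s(\hk_2)=s^4(1+s\bar s),\\
\hk_3\colon& x_1\wedge x_2\wedge(x_3\vee x_4\vee x_5\vee x_6),&\mu_s(\hk_3)=s^2(1-\bar s^4),\\
\hk_4\colon& x_1\wedge(x_2\vee(x_3\wedge(x_4\vee x_5\vee x_6))),&\mu_s(\hk_4)=s^2(1+\bar s-\bar s^4),\\
\hk_5\colon& x_1\wedge(x_2\vee x_3\vee x_4\vee x_5),&\mu_s(\hk_5)=s(1-\bar s^4).
\end{array}
\]
Let $\hg^{(j)}$ denote the family of $j$-element members of $\hg$. Part (i) below is a case of the Kruskal--Katona Theorem \cite{Kr,Ka}, and (ii) is its well-known biased form (cf. \cite{EKL}).

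\begin{lem}\label{KK}
Let $\hg$ be an up-set and $\hk$ a lex family on the same ground set.
\begin{itemize}
\item[(i)] If the minimal members of $\hk$ have size at most $j$ and $|\hg^{(j)}|\geq|\hk^{(j)}|$, then $|\hg^{(i)}|\geq|\hk^{(i)}|$ for all $i\geq j$.
\item[(ii)] If $\mu(\hg)>\mu(\hk)$ and $\hg,\hh$ are cross-intersecting, then $\mu_s(\hh)\leq1-\mu_{\bar s}(\hk)$ for $0<s\leq\frac12$.
\end{itemize}
\end{lem}

\begin{proof}[Proof of (ii)]
Enlarge the ground set to $N$ points, where the new points do not affect membership. As $N\to\infty$, the density of a family among the $\lfloor tN\rfloor$-sets tends to its $\mu_t$-measure. Thus (i) with $j=\lfloor pN\rfloor$ and $i=\lfloor\bar sN\rfloor$ gives $\mu_{\bar s}(\hg)\geq\mu_{\bar s}(\hk)$. Now use \eqref{cross}.
\end{proof}

Next we recall the Fourier expansion (cf. \cite[Section 8.4]{OD}). The functions $\chi_S=\prod_{i\in S}\frac{x_i-p}{\sqrt{pq}}$ form an orthonormal basis with respect to $\mu$. For $f=\sum_S\hat f(S)\chi_S$ set $W_j=W_j(f)=\sum_{|S|=j}\hat f(S)^2$. Then $W_0=(\E f)^2$ and $\sum_jW_j=\E f^2$.

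Choose disjoint sets $X,Y$ by putting each point independently into $X$, into $Y$ or into neither, with probabilities $p$, $p$ and $1-2p$. Since $\E\chi_{\{i\}}(X)\chi_{\{i\}}(Y)=-r$, we have
\begin{align}\label{Q}
Q(f,g):=\E f(X)g(Y)=\sum_S(-r)^{|S|}\hat f(S)\hat g(S).
\end{align}
Note that $Q(f,g)=0$ if the supports of $f$ and $g$ are cross-intersecting.

\begin{lem}\label{level}
Let $d\in\{2,3\}$, $\rho_2=0.486$ and $\rho_3=\frac9{16}$. Suppose that $f$ vanishes outside an up-set $\hg$, and that $\mu_{1/5}(\hg(T))\leq\theta(\frac15)$ for every $d$-set $T$. Then
\[
\sum_{j\geq0}(-r)^jW_{d+j}\leq\rho_d\sum_{j\geq0}W_{d+j}.
\]
\end{lem}

\begin{proof}
Fix a $d$-set $T$. For $X$ disjoint from $T$ define
\[
u(X)=(pq)^{d/2}\sum_{A\subset T}(-1)^{d-|A|}f(X\cup A)=\sum_{S\supset T}\hat f(S)\chi_{S\setminus T}(X).
\]
Then $u$ vanishes outside the up-set $\hg(T)$. Let $Y$ have distribution $\mu_{1/5}$, and obtain $X$ by keeping each point of $Y$ independently with probability $5p$. As $X\subset Y$, the function $v(Y)=\E(u(X)\mid Y)$ also vanishes outside $\hg(T)$.

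Conditioning on $Y$ turns $\chi_{\{i\}}$ into the corresponding basis function for $\mu_{1/5}$, multiplied by $\sqrt{4r}=3^{-1/2}$. Hence by the Cauchy--Schwarz inequality
\[
\hat f(T)^2=(\E v)^2\leq\theta(\tfrac15)\,\E v^2=\theta(\tfrac15)\sum_{S\supset T}3^{d-|S|}\hat f(S)^2.
\]
Move the term $S=T$ to the left and sum over $T$. Since $\theta(\frac15)=0.524864$, we obtain
\[
W_d\leq1.105\sum_{j\geq1}\binom{d+j}{d}3^{-j}W_{d+j}.
\]
Apply this to the second term of $W_d=\rho_dW_d+(1-\rho_d)W_d$. It remains to note that
\[
1.105\,(1-\rho_d)\binom{d+j}{d}3^{-j}+(-r)^j\leq\rho_d\quad\text{for all }j\geq1.
\]
Indeed, for $j=1,2$ the left side is below $0.485$, $0.386$ if $d=2$, and below $0.562$, $0.545$ if $d=3$. For $j>2$ it is smaller than for $j=2$.
\end{proof}

For a function $f\geq0$ with mean $m>0$ let $\E_f\,g=\E(fg)/m$. Set $y_i=(x_i-p)/q$ and, for $i\neq j$,
\[
\beta_i=\E_f\,y_i,\quad \beta_{ij}=\E_f\,y_iy_j,\quad B=\sum_i\beta_i^2=\frac{rW_1}{m^2},\quad D=\sum_{i\neq j}\beta_{ij}^2=\frac{2r^2W_2}{m^2}.
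\]
Sums over $i\neq j$ run over ordered pairs.

\begin{lem}\label{gram}
Let $c>0$ and $\psi_c(x)=2c(1-r)x-c^2x^2$. Then
\[
D\geq(2c-c^2)B^2-2crB-\sum_i\beta_i^2\psi_c(\beta_i)+\sum_{i\neq j}(\beta_{ij}-c\beta_i\beta_j)^2.
\]
\end{lem}

\begin{proof}
We have $y_i^2=r+(1-r)y_i$ and $\E_f(\sum_i\beta_iy_i)^2\geq(\E_f\sum_i\beta_iy_i)^2=B^2$. Therefore
\[
\sum_{i\neq j}\beta_i\beta_j\beta_{ij}\geq B^2-rB-(1-r)\sum_i\beta_i^3.
\]
Insert this into the identity
\[
D=\sum_{i\neq j}(\beta_{ij}-c\beta_i\beta_j)^2+2c\sum_{i\neq j}\beta_i\beta_j\beta_{ij}-c^2\Big(B^2-\sum_i\beta_i^4\Big).\qedhere
\]
\end{proof}

Call an up-set $\hh$ {\it light} if $\mu_s(\hh(z))\leq\theta(s)$ for all points $z$ of its ground set and all $p\leq s\leq\frac12$.

\begin{lem}\label{growth}
Let $\hh$ be a light up-set.
\begin{itemize}
\item[(i)] If $\mu_{1/2}(\hh)\leq\frac45$, then $\mu(\hh)<1.15p$.
\item[(ii)] If $\mu_{1/2}(\hh)\leq\frac{49}{64}$, then $\mu(\hh)<p$.
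\item[(iii)] If $\mu_{1/4}(\hh)\leq0.3$, then $\mu(\hh)<0.761p$.
\item[(iv)] If $\mu_{1/4}(\hh)\leq0.253$, then $\mu(\hh)<0.61p$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $h=h(s)=\mu_s(\hh)$ lies strictly between $0$ and $1$. Let
\[
I_z=\mu_s(\hh(z))-\mu_s(\hh(\overline z))=\frac{\mu_s(\hh(z))-h}{\bar s}\geq 0,\qquad I=\max_zI_z.
\]
Expand the indicator of $\hh$ with respect to $\mu_s$. The standard identities $h'=\sum_zI_z$, $\sum_jjW_j=s\bar sh'$ and $W_1=s\bar s\sum_zI_z^2$ give
\[
2h(1-h)=2\sum_{j\geq1}W_j\leq W_1+\sum_jjW_j\leq(1+I)s\bar sh'.
\]
Regard $y=h/(1-h)$ as a function of $x=s/\bar s\in[\frac1{12},1]$. The last inequality becomes
\begin{align}\label{ode}
\frac{d\ln y}{d\ln x}\geq\frac2{1+I}.
\end{align}

First use $I\leq\theta(s)=3s-s^2-6s^3+9s^4-5s^5+s^6\leq3s$. The right side of \eqref{ode} is then at least $\frac{2+2x}{1+4x}$. Integration gives $y(\frac13)\geq16(\frac47)^{3/2}y(\frac1{12})>6.9\,y(\frac1{12})$, and (iii) and (iv) follow.

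Next use
\[
I\leq\frac{\theta(s)-h}{\bar s}=\frac{1+x}{1+y}-\frac{1+3x+x^2}{(1+x)^5}.
\]
The right side is at most $\frac13$ if and only if
\[
1+y(4+14x+13x^2+10x^3+5x^4+x^5)\geq4x+32x^2+50x^3+40x^4+17x^5+3x^6.
\]
This holds whenever $y\geq3.4x^{3/2}$. To see it, put $x=t^2$ and add $9t^{11}\geq3t^{12}$ to the following consequences of the AM--GM inequality:
\begin{gather*}
1+3.1t^3\geq4t^2,\qquad 10.5t^3+24.4t^5\geq32t^4,\qquad 23.2t^5+27t^7\geq50t^6,\\
17.2t^7+24t^9\geq40t^8,\qquad 10t^9+8t^{11}\geq17t^{10}.
\end{gather*}
By \eqref{ode}, once $y/x^{3/2}$ exceeds $3.4$ it never decreases. Thus $y(\frac1{12})\leq12^{-3/2}\max\{y(1),3.4\}$. We have $y(1)\leq4$ in (i) and $y(1)<3.4$ in (ii), and both bounds follow.
\end{proof}

\section{Heavy triples}

In Sections 3 and 4 let $n,k$ be as in Theorem \ref{main}; in particular $n\geq13k$. Let $\hf\subset\binom{[n]}{k}$ be intersecting with $\gamma_2(\hf)\geq\Gamma(n,k)$. Let $\hu\subset2^{[n]}$ be the up-set generated by $\hf$. It is intersecting as well.

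We need the following tail bound of Zubkov and Serov \cite{ZS}. Let $\Phi$ be the standard normal distribution function and $H(x)=x\ln\frac xp+(1-x)\ln\frac{1-x}q$. Then for integers $1\leq j<pN$,
\begin{align}\label{tail}
\Pr(\Bin(N,p)<j)\leq\Phi\left(-\sqrt{2NH(j/N)}\right).
\end{align}
Also, since $n-8\geq\max\{44,13(k-3)\}$, Hoeffding's inequality gives
\begin{align}\label{tail2}
\Pr(\Bin(n-8,s)<k-3)<e^{-15}\quad\text{for }s\geq\tfrac12.
\end{align}

\begin{lem}\label{transfer}
Every pair $S\subset[n]$ satisfies $\mu(\hu(\overline S))\geq1.863p^3$ and $\mu_{1/2}(\hu(S))\leq\frac45$.
\end{lem}

\begin{proof}
On $n-2$ points we have $|\hk_1^{(k)}|=\binom{n-5}{k-3}+\binom{n-6}{k-3}+\binom{n-8}{k-4}\leq\Gamma(n,k)$. By Lemma \ref{KK} (i),
\begin{align}\label{trans}
\mu_s(\hu(\overline S))\geq s^3(1+\bar s)\Pr(\Bin(n-6,s)\geq k-3)+s^4\bar s^2\Pr(\Bin(n-8,s)\geq k-4).
\end{align}
For $s=\frac12$ this is at least $\frac{13}{64}(1-e^{-15})>\frac15$. The second assertion now follows from \eqref{cross}.

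Let $N=n-6$ and $M=2NH(\frac{k-3}N)$. We show that $M>1.54^2$. Suppose first that $n\geq16k$. Use $H(x)\geq x\ln z-\ln(q+pz)$ with $z=0.635$. Since $(q+pz)^{16}<z$,
\[
M\geq2\left(\tfrac N{16}-k+3\right)\ln\tfrac1z\geq\tfrac{21}4\cdot0.454>1.54^2.
\]
If $n\geq13k+20\sqrt k$, use $H(x)\geq\frac{(p-x)^2}{2pq}$, which is valid for $x\leq p$. This gives
\[
M\geq\frac{(N-13k+39)^2}{12N}\geq\frac{(20\sqrt k+33)^2}{12(13k+20\sqrt k)}\geq\frac{400}{156}>1.54^2.
\]
By \eqref{tail},
\[
(1-p^2)\Pr(\Bin(n-8,p)<k-4)\leq\Pr(\Bin(n-6,p)<k-3)\leq\Phi(-1.54)<0.062.
\]
Hence for $s=p$ both probabilities in \eqref{trans} exceed $\frac{15}{16}$. Finally, $\frac{15}{16}(1+q+pq^2)>1.863$.
\end{proof}

\begin{defn}
Let $\varepsilon=\mu(\hk_2)=p^4(1+pq)$, so that $\varepsilon<0.0824p^3$. A triple $T\subset[n]$ is called {\it heavy} if $\mu(\hu(\overline T))\leq\varepsilon$.
\end{defn}

If $T$ is heavy and $i\in T$, then Lemma \ref{transfer} for $S=T\setminus\{i\}$ gives
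\begin{align}\label{heavy}
\mu(\hu(\{i\},T))\geq(1.863p^3-q\varepsilon)/p>1.785p^2.
\end{align}
If $T$ is not heavy, then Lemma \ref{KK} (ii) with $\hk_2$ gives
\begin{align}\label{notheavy}
\mu_s(\hu(T))\leq\theta(s)\quad\text{for }0<s\leq\tfrac12.
\end{align}
Note that $\theta(p)<0.2225$. Now suppose that $S\subset V$ is a pair and that no triple $S\cup\{z\}$ with $z\notin V$ is heavy. By \eqref{notheavy}, Lemma \ref{transfer} and Lemma \ref{growth} (i),
\begin{align}\label{pair}
\hu(S,V)\text{ is light and }\mu(\hu(S,V))<1.15p.
\end{align}

\begin{prop}\label{one}
There is a heavy triple.
\end{prop}

\begin{proof}
Suppose the contrary. Label the points so that $\beta_1$ is the largest $\beta_i$ for the indicator of $\hu$. Multiply this indicator by $t\in[0,1]$ on the sets containing $1$. The resulting function $f$ is monotone in $x_j$ for $j\neq1$, so $\beta_j\geq0$ for these $j$. For $t=0$ we have $\beta_1=-r$. By continuity we may choose $t$, and label the remaining points, so that
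\[
b:=\beta_1=\beta_2\geq\beta_j\geq0\quad\text{for all }j.
\]

Let $m=\E f$ and $a=1.863p^3/m$. Sets avoiding $1$ have kept their weight, and $1-y_i=(1-x_i)/q$. Hence Lemma \ref{transfer} gives
\begin{align}\label{row}
1-b=\frac{\mu(\hu(\overline1))}m\geq a,\qquad 1-b-\beta_j+\beta_{1j}=\frac{\mu(\hu(\overline{\{1,j\}}))}m\geq a\quad(j\neq1).
\end{align}
Apply $\E_f$ to the identity $1-x_1-x_2=(1-x_1)(1-x_2)-x_1x_2$. By \eqref{pair} with $V=S=\{1,2\}$ we get $q(\frac{11}{12}-2b)\geq(q^2-\frac{1.15}{1.863})a>\frac q4a$. Thus
\begin{align}\label{ab}
0<a<\tfrac{11}3-8b.
\end{align}

We have $Q(f,f)=0$ and $\E f^2\leq m$. By \eqref{notheavy}, Lemma \ref{level} applies with $d=3$. Dividing \eqref{Q} by $m^2$ we obtain
\[
1-B+\frac D2\leq\frac9{16}\left(\frac{r^3}m-r^3-r^2B-\frac{rD}2\right).
\]
Since $r^3/m<0.6825a$, multiplication by $\frac{128}{67}$ yields
\begin{align}\label{hoff}
1.911-1.903B+D\leq0.734a.
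\end{align}
Let $\psi(x)=\psi_{3/4}(x)=\frac{11}8x-\frac9{16}x^2$, which is increasing on $[0,1]$. By Lemma \ref{gram},
\begin{align}\label{D}
D\geq\tfrac{15}{16}B^2-\tfrac18B-\sum_i\beta_i^2\psi(\beta_i)+2\sum_{j\neq1}\left(\beta_{1j}-\tfrac34b\beta_j\right)^2.
\end{align}
Minimizing a quadratic in $B$ gives
\begin{align}\label{G}
1.911-1.903B+\tfrac{15}{16}B^2-\tfrac18B-\psi(b)B\geq G(b):=1.911-\tfrac4{15}\left(2.028+\psi(b)\right)^2.
\end{align}
By direct computation $G(0.42)>0.2359$, and $-1.4872\leq G'(x)\leq-1.4872+x$ on $[0,\frac12]$.

Dropping the last sum in \eqref{D}, we get $G(b)\leq0.734a<0.734(\frac{11}3-8b)$. At $b=0.42$ the right side is below $0.226$, and it decreases faster than $G$. As $b<\frac12$ by \eqref{ab}, it follows that $b<0.42$.

Now we use the last sum in \eqref{D}. From \eqref{hoff}, $D\geq0$ and $a\leq1-b$ we get $B\geq0.618+0.385b$. Hence $B':=B-b^2>0.6$, and $\nu:=0.734/B'<1.224$. For $j\neq1$ put $\xi_j=\beta_{1j}-\frac34b\beta_j$. The inequality $2\xi_j^2\geq\nu\beta_j^2\xi_j-\frac18\nu^2\beta_j^4$ and \eqref{row} give
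\[
2\xi_j^2-\beta_j^2\psi(\beta_j)\geq\beta_j^2\left(\nu(a-1+b)-R(\beta_j)\right),
\]
where $R(x)=\psi(x)-\nu(1-\frac34b)x+\frac18\nu^2x^2$. On $[0,b]$ we have $R'\geq\frac{11}8-\frac98b-1.224(1-\frac34b)>0$, so $R(\beta_j)\leq R(b)$. Since $\sum_{j\neq1}\beta_j^2=B'$ and $\frac34+\frac\nu8<0.903$, summation gives
\[
\sum_{j\neq1}\left(2\xi_j^2-\beta_j^2\psi(\beta_j)\right)\geq-B'\psi(b)+0.734\left(a-1+2b-0.903b^2\right).
\]
Combine this with \eqref{hoff}, \eqref{D} and \eqref{G}. The terms containing $a$ cancel, leaving
\[
G(b)-0.734\left(1-2b+0.903b^2\right)\leq0.
\]
The left side is decreasing on $[0,0.42]$ by the bound on $G'$. At $0.42$ it exceeds $0.2359-0.2344>0$, a contradiction.
\end{proof}

\begin{prop}\label{two}
Every heavy triple meets some heavy triple in exactly one point.
\end{prop}

\begin{proof}
Suppose that this fails for the heavy triple $[3]$. The families $\ha_i=\hu(\{i\},[3])$, $i=1,2,3$, are pairwise cross-intersecting. By \eqref{heavy} we can scale the indicator of $\ha_i$ to a function $0\leq f_i\leq1$ with mean $m=1.785p^2$. Let $f=(f_1+f_2+f_3)/3$, let $\beta_z,B,D$ refer to $f$, and set
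\[
Z=r^2/m-r^2-rB<0.6506-B/12.
\]

We have $Q(f,f)=\frac19\sum_iQ(f_i,f_i)$, and $\frac13\sum_iW_1(f_i)\geq W_1(f)$ by convexity. By \eqref{notheavy}, Lemma \ref{level} applies to each $f_i$ with $d=2$. This gives the second inequality in
\[
1-B+\frac D2-r\left(Z-\frac D2\right)\leq\frac{Q(f,f)}{m^2}\leq\frac13(1-B+0.486Z).
\]
The first one follows from \eqref{Q}, since $(-r)^j\geq-r^3$ for $j\geq3$ and $\E f^2\leq m$. Rearranging, we get
\[
0.936-1.194B+D\leq0.
\]

Suppose that $\beta_z\leq0.525$ for all $z$. Then Lemma \ref{gram} with $c=0.6$ gives $D\geq0.84B^2-0.5783B$, so $0.936-1.7723B+0.84B^2\leq0$. This is impossible because $1.7723^2<4\cdot0.936\cdot0.84$. Hence some point $z$ has $\beta_z>0.525$, that is, $\E_f\,x_z>7.3p$. Consequently,
\begin{align}\label{biglink}
\max_i\mu(\ha_i(z))>7.3m>p.
\end{align}

On the other hand, by \eqref{pair} each $\ha_i(z)$ is light and has measure below $1.15p$. Thus $\mu(\ha_i(\overline z))>0.6p^2>\mu(\hk_3)$ for each $i$. For $j\neq i$ the families $\ha_j(z)$ and $\ha_i(\overline z)$ are cross-intersecting, so $\mu_{1/2}(\ha_j(z))\leq\frac{49}{64}$ by Lemma \ref{KK} (ii). Now Lemma \ref{growth} (ii) gives $\mu(\ha_j(z))<p$ for all $j$, contradicting \eqref{biglink}.
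\end{proof}

The next lemma takes us back to $k$-sets.

\begin{lem}\label{boost}
Let $T,T'$ be triples disjoint from a pair $S$. Suppose that there are at most five heavy triples such that every set avoiding $S$ and meeting all of them contains $T$ or $T'$. Then $T$ is heavy and
\begin{align}\label{small}
|\hf(\overline T)|\leq\binom{n-8}{k-5}.
\end{align}
\end{lem}

\begin{proof}
By Lemma \ref{transfer}, $1.863p^3\leq p^3\mu(\hu(T))+p^3+5\varepsilon$. Hence $\mu(\hu(T))>0.45>\theta(p)$, and $T$ is heavy by \eqref{notheavy}. Moreover $\mu_q(\hu(\overline T))<0.55$ by \eqref{cross}.

Suppose that \eqref{small} fails. If $k=4$, then $\hf(\overline T)\neq\emptyset$ and $\mu_q(\hu(\overline T))\geq q^4$. If $k\geq5$, then Lemma \ref{KK} (i) for $x_1\wedge\cdots\wedge x_5$ and \eqref{tail2} give $\mu_q(\hu(\overline T))\geq q^5(1-e^{-15})$. Both values exceed $0.55$, a contradiction.
\end{proof}

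The Fano plane has the following property. By symmetry it suffices to check it for $S=12$, where the two lines are $347$ and $356$.
\begin{itemize}
\item[$(*)$] Each pair $S\subset[7]$ is disjoint from exactly two lines. A set that avoids $S$ and meets the other five lines contains one of these two.
\end{itemize}
Let $\hc=\{123,124,345,346,156,256\}$. This configuration, like the case distinction below, comes from the proof of \cite[Lemma 3.2]{FW}.

\begin{prop}\label{structure}
There is a copy of $\hc$ or of $\hl$ all of whose members $T$ satisfy \eqref{small}.
\end{prop}

\begin{proof}
{\bf Case 1.} Two heavy triples share two points.

Let them be $123$ and $124$, and set $\hh=\hu(34,[4])$. Lemma \ref{transfer} for $S=12$ gives $1.863p^3\leq p^2\mu(\hh)+2q\varepsilon$, so $\mu(\hh)>1.71p$. By \eqref{pair} we may assume that $345$ is heavy.

Suppose that no triple $34z$ with $z>5$ is heavy. Then $\hh(\overline5)$ is light. It is cross-intersecting with $\hu(125,[5])$, and by \eqref{heavy}
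\[
\mu(\hu(125,[5]))\geq\mu(\hu(\{5\},345))>1.785p^2>\mu(\hk_4).
\]
Thus $\mu_{1/4}(\hh(\overline5))\leq1-\mu_{3/4}(\hk_4)<0.3$. Lemma \ref{growth} (iii) now gives $\mu(\hh)<p+0.761pq<1.71p$, a contradiction. So we may assume that $346$ is heavy too.

A set that avoids $34$ and meets $345$, $346$ and $123$ contains $156$ or $256$. By Lemma \ref{boost} these two triples are heavy and satisfy \eqref{small}. Now all members of $\hc$ are heavy. As $\hc$ is invariant under $i\mapsto i+2\pmod6$, the same argument proves \eqref{small} for all of them.

\vspace{5pt}
{\bf Case 2.} No two heavy triples share two points.

\begin{claim}\label{closure}
If $123$ and $145$ are heavy, then there are $z,z'\notin[5]$ such that $24z$, $35z$, $25z'$ and $34z'$ are heavy.
\end{claim}

\begin{proof}
For $i\in\{2,3\}$ and $j\in\{4,5\}$ let $\hh_{ij}=\hu(\{i,j\},[5])$ and $h_{ij}=\mu(\hh_{ij})$. The triple $345$ is not heavy, so Lemma \ref{transfer} for $S=12$ gives
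\[
1.863p^3\leq p^2q(h_{34}+h_{35})+p^3\theta(p)+(q+q^2)\varepsilon.
\]
Hence $h_{34}+h_{35}>1.618p$. By symmetry, all row and column sums of the $2\times2$ matrix $(h_{ij})$ exceed $1.618p$.

Take the smaller entry from each of the two diagonals. These two entries share a row or a column, so on one diagonal both entries exceed $0.8p>\mu(\hk_5)$. The two families on a diagonal are cross-intersecting. By Lemma \ref{KK} (ii), both entries of this diagonal are at most $p+qp^4<1.001p$. It follows that all four entries exceed $0.61p>\mu(\hk_5)$.

Applying Lemma \ref{KK} (ii) again, we get $\mu_{1/4}(\hh_{ij})\leq1-\mu_{3/4}(\hk_5)<0.253$ for all $i,j$. By Lemma \ref{growth} (iv) no $\hh_{ij}$ is light. In view of \eqref{pair}, $24z$ is heavy for some $z\notin[5]$. Then $p^2\mu(\hh_{35}(\overline z))\leq\varepsilon$, whence
\[
\mu(\hu(35z))\geq\mu(\hh_{35}(z))>0.61-0.0824>\theta(p).
\]
So $35z$ is heavy as well. The point $z'$ is found in the same way.
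\end{proof}

By Propositions \ref{one} and \ref{two} we may assume that $123$ and $145$ are heavy. The points $z,z'$ of Claim \ref{closure} are distinct, since otherwise $24z$ and $25z'$ would share two points. Call them $6$ and $7$. Next apply the claim to $246$ and $257$. It gives a point $w$ such that $45w$ and $67w$ are heavy, and $w=1$ because $145$ is heavy. Thus all lines of $\hl$ are heavy. By $(*)$ and Lemma \ref{boost} they satisfy \eqref{small}.
\end{proof}

\section{The proof of Theorem \ref{main}}

Recall that $\gamma_2(\hf)\geq\Gamma(n,k)$. We treat the two outcomes of Proposition \ref{structure}.

\vspace{5pt}
{\bf Case 1.} All members of $\hc$ satisfy \eqref{small}.

A set that avoids $13$ and meets all members of $\hc$ either contains $256$ or intersects $[6]$ in exactly $245$ or $246$. If it avoids $24$ instead, then it either contains $156$ or intersects $[6]$ in exactly $136$ or $135$.

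The families $\hf(245,[6])$ and $\hf(136,[6])$ are cross-intersecting. By considering a random pair of disjoint $(k-3)$-sets we see that their sizes add up to at most $\binom{n-6}{k-3}$. The same holds for $246$ and $135$. Therefore
\[
\gamma_2(\hf)\leq\frac{|\hf(\overline{13})|+|\hf(\overline{24})|}2\leq\binom{n-5}{k-3}+\binom{n-6}{k-3}+6\binom{n-8}{k-5}.
\]
For $k\geq4$ and $n\geq13k$ we have $6\binom{n-8}{k-5}<\binom{n-7}{k-4}$. By \eqref{Gamma} this contradicts $\gamma_2(\hf)\geq\Gamma(n,k)$.

\vspace{5pt}
{\bf Case 2.} All members of $\hl$ satisfy \eqref{small}.

Choose $L\in\hl$ with $e=|\hf(\overline L)|$ maximal, and suppose that $e>0$. Then $k\geq5$. Let $\hd$ be the family of $(k-3)$-subsets of $[n]\setminus L$ that are disjoint from some member of $\hf(\overline L)$. Note that $L\cup A\notin\hf$ for all $A\in\hd$.

We use Lov\'asz's form of the Kruskal--Katona Theorem \cite[Problem 13.31]{L}: for real $x\geq u$ and $j\leq u$, any $\binom xu$ sets of size $u$ have at least $\binom xj$ subsets of size $j$. Apply it to the complements of the members of $\hf(\overline L)$ in $[n]\setminus L$. Writing $e=\binom x{n-3-k}$, we have $x\leq n-8$ by \eqref{small}. Since $\binom x{k-3}/\binom x{n-3-k}$ is decreasing in $x$,
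\[
|\hd|\geq e\binom{n-8}{k-3}\Big/\binom{n-8}{k-5}\geq144e.
\]

Fix a point $z$. In any member of $\hd$ containing $z$, we can exchange $z$ for another point in at least $n-2k$ ways without leaving $\hd$. Each set arises at most $k-3$ times in this way. Hence at most $|\hd|/11$ members of $\hd$ contain $z$. Now take a pair $S\subset[7]\setminus L$. At least $\frac9{11}|\hd|>5e$ members of $\hd$ avoid $S$, so $(*)$ gives
\[
|\hf(\overline S)|\leq\Gamma(n,k)-\tfrac9{11}|\hd|+5e<\Gamma(n,k),
\]
a contradiction.

Thus $e=0$. A set meeting all lines of the Fano plane contains a line, so $\hf\subset\hf_\hl$. This proves \eqref{main-ineq}. Moreover $\hf(\overline S)=\hf_\hl(\overline S)$ for all pairs $S\subset[7]$, which means that $\hf_\hl^-\subset\hf$.

Conversely, let $\hf_\hl^-\subset\hf\subset\hf_\hl$. A pair inside $[7]$ is avoided by exactly $\Gamma(n,k)$ members of $\hf$. Any other pair misses at least four lines, so it is avoided by at least $4\binom{n-9}{k-3}\geq2\binom{n-5}{k-3}$ members. Hence $\gamma_2(\hf)=\Gamma(n,k)$.\qed

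\section{The proof of Theorem \ref{lower}}

The construction is based on a design with $36$ blocks on nine points. It attains the bound of Ihringer and Kupavskii \cite{IK} for regular intersecting families, and we do not claim that the design itself is new.

\begin{example}\label{nine}
Take the affine plane of order $3$ on $[9]$. In each of its four parallel classes label the lines $M_0,M_1,M_2$, and take the nine sets $M_i\cup\{z\}$ with $z\in M_{i+1}$, subscripts modulo $3$. Let $\hb$ be the family of these $36$ blocks. Non-parallel lines meet, and any two lines of one class are cyclically consecutive. Hence $\hb$ is intersecting, and
\[
\hj=\hb\cup\left\{X\subset[9]\colon|X|\geq5,\ [9]\setminus X\notin\hb\right\}
\]
is an intersecting up-set. Define $\hf_\hj=\{F\in\binom{[n]}k\colon F\cap[9]\in\hj\}$.
\end{example}

A pair $S\subset[9]$ lies in three blocks from the class of its own line and in one block from each other class. Thus each pair lies in $6$ blocks and each point in $16$. So $S$ is avoided by $36-32+6=10$ blocks. It is also avoided by $21-6=15$ members of $\hj$ of size $5$, by $7$ of size $6$ and by one of size $7$.

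Let $s=1/c$ and $x=s/\bar s>x_0$. As $k\to\infty$,
\[
|\hf_\hj(\overline S)|\Big/\binom{n-2}k\to\bar s^7\left(10x^4+15x^5+7x^6+x^7\right).
\]
Since $\hj$ is an up-set, the limit is at least as large for pairs not contained in $[9]$. On the other hand,
\[
\Gamma(n,k)\Big/\binom{n-2}k\to2s^3-s^5=\bar s^7\left(2x^3+8x^4+11x^5+6x^6+x^7\right).
\]
The difference of the two limits is $\bar s^7x^3(x^3+4x^2+2x-2)>0$. Hence $\gamma_2(\hf_\hj)>\Gamma(n,k)$ for large $k$.\qed

\section{Concluding remarks}

Let $c^*$ be the infimum of all $c$ such that \eqref{main-ineq} holds whenever $k$ is large and $n\geq ck$. Theorems \ref{main} and \ref{lower} show that
\[
3.078\ldots=c_0\leq c^*\leq13.
\]
The exact value remains open. Several estimates in Section 3 have little room to spare at $p=\frac1{13}$, and we expect that closing the gap will need a new idea. We know of no family that beats the Fano $k$-graph in a wider range than Example \ref{nine} does.

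\begin{prob}
Is $c^*=c_0$? In particular, does \eqref{main-ineq} hold for all $n\geq4k$?
\end{prob}

\end{document}
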